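\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tot}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
\Large\textbf{Exact minimax estimation of the stationary density and its level sets for reflected Brownian motion with drift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Brownian motion with drift, reflected at the boundary of a compact set $S\subset\R^d$, is observed on a regular time grid. We find the minimax risk, with its exact constant, for estimating the stationary density uniformly on all of $S$. The result covers every dimension $d\ge2$, every H\"older exponent $\beta\ge1$ and every sampling step. The constant is the value of an extremal problem on a half-space. A kernel estimator that uses no knowledge of $S$ always attains the optimal rate, whether or not the drift is a gradient. It also attains the constant, except possibly when $d\ge3$ and the step is of the order of the squared bandwidth. In that case we attain the constant, for known $S$ and gradient drifts, using pairs of consecutive observations. For $\beta\ge2$ we also obtain the exact minimax risk for level sets in Hausdorff distance.
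\end{abstract}

\section{Introduction}

A reflected Brownian motion with drift (RBMD) moves in a compact set $S\subset\R^d$, $d\geq2$, and its position is recorded at times $0,\Delta,\dots,n\Delta=T$. We study two problems. One is to estimate the stationary density $g$ uniformly on $S$. The other is to estimate a level set $\{g>\lambda\}$ in Hausdorff distance. For both we determine the minimax risk up to a factor $1+o(1)$.

Cholaquidis, Fraiman, Mordecki and Papalardo (2016), cited below as CFMP, proposed this model for animal tracking data, with $S$ as the home range and a level set as the core area. In that application $S$ is unknown, the animal does visit its boundary, and $\Delta$ depends on the tracking device. Theorem 1 of CFMP gives, for Lipschitz $g$ and a fixed step, any uniform rate slower than $(\log n/n)^{1/(d+2)}$ for the classical kernel estimator. Its bias bound needs the kernel window to lie in $S$. On $\partial S$ a symmetric kernel estimates $g/2$, so a correction is required there.

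Faster rates are known for diffusions without reflection; see Dalalyan and Rei\ss{} (2007), Strauch (2018) and Amorino and Gloter (2021) for continuous records, and Christensen et al.\ (2023) for an application to reflection control. Amorino and Gloter (2022a) give pointwise upper bounds for discrete records, and Amorino and Gloter (2022b) a matching lower bound for $d=1$. For independent data, Berry and Sauer (2017) correct the bias at an unknown boundary by estimating its direction, Cholaquidis et al.\ (2020) prove uniform convergence of a related estimator, and Bertin and Klutchnikoff (2026) study pointwise rates on irregular domains. Optimal Hausdorff rates for level sets are in Tsybakov (1997) and Singh et al.\ (2009). These results concern rates. Exact sup-norm constants go back to Korostelev (1993) and to Donoho (1994), who linked them to optimal recovery. See Korostelev and Nussbaum (1999) for densities, Bertin (2004) for several dimensions and Ga\"iffas (2005) for spatially normalized losses.

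Our main result is the exact constant for the RBMD. Three features distinguish it from the classical ones. First, the worst errors occur at the boundary. Second, in the plane the error has a local part and a logarithmically correlated part, and the constant combines the two. Third, when $d\ge3$ and $\Delta$ is comparable to the squared bandwidth, the constant involves the Fisher information of the transition density. In this last case our sharp estimator needs $S$ and a gradient drift, and without them we obtain only the optimal rate. The smoothness parameters are taken as known throughout.

We choose kernels by Donoho's method. The lower bound reduces estimation to a testing problem of the kind studied by Lepski and Tsybakov (2000). The planar arguments borrow the scale-by-scale analysis of the Gaussian free field (Bolthausen et al., 2001; Berestycki, 2017).

\subsection{Roadmap}
Section 2 describes the model and its transition density. Section 3 states the results for the density (Theorem \ref{main}) and for level sets (Theorem \ref{level}). Section 4 gives explicit constants. The upper bounds are proved in Appendix A, the proposition of Section 2 in Appendix B, and the lower bounds in Appendix C.

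\section{Reflected Brownian motion with drift}

\subsection{Notation}
The set $S$ is the closure of a bounded connected open set with $C^2$ boundary. Its volume is $|S|$, and $d_S(x)$ is the distance from $x$ to $\partial S$. We put $H=\{u\in\R^d:u_d>0\}$ and write $\bar u$ for the mirror image of $u$ in $\partial H$. The letter $U$ stands for $\R^d$ or an open half-space. For $\beta=m+\alpha\ge1$, with $m$ an integer and $0<\alpha\le1$, let
\[
[v]_\beta=\sup_{x\ne y\in\R^d}|D^mv(x)-D^mv(y)|/|x-y|^\alpha ,
\]
with Euclidean norms. Positive constants $c,C$ may change from line to line. For times we write $\bar t=t\wedge1$ and $\Gamma_t(x)=\bar t^{-d/2}e^{-c|x|^2/\bar t}$.

\subsection{The process and its transition density}
For a Lipschitz drift $\mu$, the RBMD is the unique strong solution (Saisho, 1987) of
\[
X_t=X_0+B_t+\int_0^t\mu(X_s)\,ds+\int_0^t\mathbf n(X_s)\,d\xi_s,\qquad X_t\in S,
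\]
where $\mathbf n$ is the inner normal and $\xi$ the boundary local time. Its transition density is $p_t(x,y)$ and its stationary law is $\pi=g\,dx$. If $\mu$ is a gradient, the process is reversible and $\mu=\frac12\nabla\log g$. The law of $X_0$ is either $\pi$ or an arbitrary fixed law.

Let $p^U_t$ and $P_t^U$ be the transition density and semigroup of Brownian motion reflected in $U$. The first variation of $p_t^U$ under the drift $\frac12\nabla v$ is
\[
\dot p^U_t[v](u,u')=\frac12\int_0^t\!\!\int_U p^U_s(u,z)\,\langle\nabla v(z),\nabla_zp^U_{t-s}(z,u')\rangle\,dz\,ds .
\]
A \emph{blow-up} at scale $r_k\to0$ is a sequence of maps $\Psi_k(u)=x_k+r_kO_ku$, with $x_k\in S$ and $O_k$ orthogonal, such that $\Psi_k^{-1}(S)$ converges locally to some $\overline U$. Every sequence of maps of this form has a subsequence that is a blow-up.

\begin{proposition}\label{heat}
The following hold uniformly over drifts bounded by a given constant.

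(a) We have $c\le g\le C$ and, for all $t>0$,
\begin{gather*}
c\,\bar t^{-d/2}e^{-C|x-y|^2/\bar t}\le p_t(x,y)\le C\Gamma_t(x-y),\qquad |p_t(x,y)-g(y)|\le C\bar t^{-d/2}e^{-ct},\\
|\nabla_xp_t(x,y)|\le C\bar t^{-1/2}e^{-ct}\Gamma_t(x-y).
\end{gather*}
For gradient drifts, $|\partial_tp_t(x,y)|\le C\bar t^{-1}e^{-ct}\Gamma_t(x-y)$. For any drift and $t\le1$, $\prob_x(\sup_{s\le t}|X_s-x|\ge r)\le Ce^{-cr^2/t}$.

(b) Along a blow-up, with drifts $\mu_k$ and with $(t_k,u_k,u_k')\to(t,u,u')$, $t>0$,
\[
r_k^d\,p_{r_k^2t_k}(\Psi_ku_k,\Psi_ku_k')\to p_t^U(u,u').
\]

(c) Let $p'$ correspond to further drifts $\mu_k'$, and let $\eps_k>0$. Suppose that the fields $r_k\eps_k^{-1}O_k^{-1}(\mu_k'-\mu_k)\circ\Psi_k$ are uniformly bounded and converge weak$^*$ on $U$ to $\frac12\nabla v$. Then
\[
\eps_k^{-1}r_k^d\,(p'-p)_{r_k^2t_k}(\Psi_ku,\Psi_ku')\to\dot p_t^U[v](u,u'),\qquad u,u'\in U,
\]
and the left side is $O(e^{-c|u-u'|^2})$.
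\end{proposition}

\section{Estimation of the stationary density and its level sets}

Fix $\beta\ge1$ and $L,M>0$, with $M>L|S|/2$ if $\beta=1$. Let $\Sigma$ be the class of Lipschitz drifts with $|\mu|\le M$ whose stationary density has an extension to $\R^d$ with $[g]_\beta\le L$. For $\beta=1$ this says that $g$ is $L$-Lipschitz on $S$, as in CFMP. Let $\Sigma^\nabla$ be the subclass of gradient drifts.

We observe $Y_i=X_{i\Delta}$, $0\le i\le n$, where $n\to\infty$, $\Delta=\Delta_n$ and $T=n\Delta\to\infty$. Write $\ell=\log(1/h)$, and put $\ell_d=\ell$ if $d=2$ and $\ell_d=1$ if $d\ge3$. Define $h\in(0,1)$, $\tau_n$ and $\theta_n$ by
\begin{equation}\label{h}
h^{2\beta}=\frac{\ell}{nh^d}+\frac{\ell\,\ell_d}{Th^{d-2}},\qquad
\tau_n=\frac{\Delta}{h^2\ell_d},\qquad
\theta_n=\frac{\tau_n}{1+\tau_n}=\frac{\ell}{nh^{2\beta+d}} .
\end{equation}
Thus
\[
h^\beta\asymp\Big(\frac{\log n}n\Big)^{\frac\beta{2\beta+d}}+
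\begin{cases}T^{-1/2}\log T,&d=2,\\ (\log T/T)^{\beta/(2\beta+d-2)},&d\ge3.\end{cases}
\]
We suppose that $\tau_n\to\tau\in[0,\infty]$, as is true along a subsequence for any sampling scheme, and put $\theta=\lim\theta_n$. The case $d\ge3$, $0<\tau<\infty$ is called \emph{critical}.

\begin{definition}
Let $v\in C_c^\infty(\R^d)$ and $w\in\R$, with $w=0$ if $d\ge3$. With norms in $L^2(U)$ and $0/0=0$, set
\[
J^U(v,w)=\begin{cases}
\|v\|^2/\theta+w^2/((1-\theta)c_U),&d=2,\\
\|v\|^2,&d\ge3,\ \tau=\infty,\\
\theta^{-1}\iint_{U^2}\dot p^U_\tau[v]^2/p^U_\tau,&d\ge3,\ 0<\tau<\infty,\\
\|\nabla v\|^2/4,&d\ge3,\ \tau=0,
\end{cases}
\]
where $c_U=2/\pi$ for the plane and $c_U=4/\pi$ for a half-plane. For $a>0$ let
\[
C^U(a)=\sup\big\{v(u)+w:\ u\in U,\ [v]_\beta\le L,\ J^U(v,w)\le2(d-1)a\big\}.
\]
\end{definition}

Clearly $0<C^U(a)\le C^U(ta)\le\sqrt t\,C^U(a)$ for $t\ge1$. The proofs will show that $C^U$ is finite, so it is continuous. The loss of an estimator is
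\[
\mathcal R(\hat g,g)=\sup_{x\in S}\frac{|\hat g(x)-g(x)|}{h^\beta\,C^H(g(x))}.
\]

\begin{theorem}\label{main}
Let $d\ge2$, $\beta\ge1$, $\tau\in[0,\infty]$ and $\eps>0$.
\begin{itemize}
\item[(i)] $\inf_{\hat g}\sup_{\mu\in\Sigma^\nabla}\prob(\mathcal R(\hat g,g)>1-\eps)\to1$, where the estimators may depend on $S$.
\item[(ii)] There are estimators with $\sup_{\mu\in\Sigma^\nabla}\prob(\mathcal R(\hat g,g)>1+\eps)\to0$.
\item[(iii)] Outside the critical case, (ii) holds over the whole class $\Sigma$ for a kernel estimator that does not depend on $S$.
\item[(iv)] In all cases there is a kernel estimator $\tilde g$, not depending on $S$, with the following property. For each $z>0$ there is $A$ such that, for large $n$,
\[
\sup_{\mu\in\Sigma}\prob\Big(\sup_S|\tilde g-g|>Ah^\beta\Big)\le h^z .
\]
\end{itemize}
\end{theorem}

\begin{remark}
It follows that $\inf_{\hat g}\sup_{\Sigma^\nabla}\E\,\mathcal R(\hat g,g)\to1$. For the upper bound, project the estimator in (ii) onto $[\tilde g-Ah^\beta,\tilde g+Ah^\beta]$ and use $|\tilde g|\le Ch^{-d}$.
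\end{remark}

\begin{remark}
Part (iv) holds for every chain on $S$ that is geometrically ergodic in the uniform sense of CFMP and has $g>0$ and $[g]_\beta\le L$. One takes $nh^{2\beta+d}=\ell$ and $\theta_n=1$. The only property of the process used in its proof is \eqref{star}, which is then immediate because $N$ is constant. By the Borel--Cantelli lemma, $\sup_S|\tilde g-g|=O((\log n/n)^{\beta/(2\beta+d)})$ almost surely.
\end{remark}

\subsection{The kernel estimator}\label{est}
A \emph{kernel on $U$} is a function $K\in C_c^\infty(U)$ with $\int KP=P(0)$ for all polynomials $P$ of degree at most $m$. Its bias is $b(K)=\sup\{|v(0)-\int Kv|:[v]_\beta\le L\}$. For any $K\in C_c^\infty(U)$ let
\[
V^U(K)=\begin{cases}
\theta\|K\|^2+(1-\theta)c_U(\int K)^2,&d=2,\\
\|K\|^2,&d\ge3,\ \tau=\infty,\\
2\int_0^\infty\langle K,P_t^UK\rangle\,dt,&d\ge3,\ \tau=0.
\end{cases}
\]

\begin{lemma}\label{kernel}
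Outside the critical case, for $U\in\{H,\R^d\}$ and $a,\eps>0$, there is a kernel $K=K^U_a$ on $U$ with $b(K)+\sqrt{2(d-1)aV^U(K)}\le C^U(a)+\eps$.
\end{lemma}

Write $F_{x,O,r}(y)=r^{-d}F(O^{-1}(y-x)/r)$, omitting $O$ when it is the identity, and $\pi_nf=n^{-1}\sum_{i<n}f(Y_i)$. Fix a Lipschitz probability density $k$ that is positive exactly on $\{u\in H:|u|<1\}$. Let $\hat a(x)$ be the maximum of $\pi_nk_{x,O,h\ell}$ over orthogonal $O$, let $\hat O(x)$ be a maximizer, and let $\check a(x)$ be the minimum. Call $x$ \emph{inner} if $\check a(x)\ge\hat a(x)/2$. Given a kernel $K$ on $H$, put $K^s(u)=(K(u)+K(\bar u))/2$ and
\begin{equation}\label{ghat}
\hat g(x)=\begin{cases}\pi_nK^s_{x,h},&x\text{ inner},\\ \pi_nK_{x,\hat O(x),h},&\text{otherwise.}\end{cases}
\end{equation}
For (iv) we use any fixed kernel on $H$. For (iii) we use $K^H_a$ at $x$, with $a=\eps(\lceil\hat a(x)/\eps\rceil+1)$ and $\eps$ small.

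\subsection{Level sets}
Let $\beta\ge2$, $\lambda>0$ and $G_g=\{x\in S:g(x)>\lambda\}$. Let $\Sigma_\lambda$ consist of the drifts in $\Sigma$ for which $G_g\neq\emptyset$, $g<\lambda-1/M$ on $\partial S$, and $|\nabla g|>1/M$ on $\{|g-\lambda|\le1/M\}$. With $d_H$ the Hausdorff distance, put
\[
\mathsf m(g)=\min_{\{g=\lambda\}}|\nabla g|,\qquad
\mathcal R_\lambda(\hat G,g)=\frac{\mathsf m(g)\,d_H(\hat G,G_g)}{h^\beta\,C^{\R^d}(\lambda)} .
\]
For the lower bound the class must leave room for perturbations.

\textbf{H:} Some $g_0\in C^\infty(\R^d)$ is the stationary density of a drift in $\Sigma_\lambda\cap\Sigma^\nabla$, with $[g_0]_\beta<L$ and $\sup_S|\mu|<M$. At some point $x_0$ we have $g_0(x_0)=\lambda$, $|\nabla g_0(x_0)|=\mathsf m(g_0)$ and, if $\beta$ is an integer, $D^\beta g_0(x_0)=0$.

This holds for large $L$ and $M$. Take $g_0-\lambda$ equal, near a smooth closed hypersurface with a flat piece, to the signed distance to it.

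\begin{theorem}\label{level}
Statements (i)--(iii) of Theorem \ref{main} hold for the loss $\mathcal R_\lambda$, with both classes intersected with $\Sigma_\lambda$, and with \textbf{H} assumed in (i). The same is true with $d_H(\partial\hat G,\partial G_g)$ in place of $d_H(\hat G,G_g)$.
\end{theorem}

\section{Examples}

Let $\beta=1$ and let $\mathsf v_d$ be the volume of the unit ball. Outside the critical case $J^U$ increases with $U$ among half-spaces, so the supremum defining $C^H$ may be taken at $u=0$. An $L$-Lipschitz function with $v(0)=b$ satisfies $v\ge b-L|u|$. The profiles below can be approximated by admissible ones, as in Lemma \ref{dual}.

\emph{Sparse sampling.} The cone $(b-L|u|)_+$ minimizes the $L^2(H)$ norm, with squared norm $\mathsf v_db^{d+2}L^{-d}/((d+1)(d+2))$. Hence for $\tau=\infty$, which includes the fixed step of CFMP,
\[
h\,C^H(a)\sim\Big(\frac{2(d^2-1)\,aL^d\log n}{\mathsf v_d\,n}\Big)^{1/(d+2)} .
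\]

\emph{Dense sampling, $d\ge3$.} Let $v^*=b-L|u|$ for $|u|\le\frac{(d-2)b}{(d-1)L}$, continued as a multiple of $|u|^{2-d}$. This function is superharmonic and is harmonic outside that ball. So $\int_H\langle\nabla v^*,\nabla(v-v^*)\rangle\ge0$ for every competitor $v$, and $v^*$ has minimal energy. That energy is $\mathsf v_d(\frac{d-2}{d-1})^{d-1}b^dL^{2-d}$. Hence for $\tau=0$,
\[
h\,C^H(a)\sim\Big(\frac{8(d-1)^d\,aL^{d-2}\log T}{d(d-2)^{d-1}\,\mathsf v_d\,T}\Big)^{1/d}.
\]

\emph{The plane.} For every sampling step,
\[
C^H(a)=\max_{0\le t\le1}\Big\{\Big(\frac{24\,aL^2\theta t}{\pi}\Big)^{1/4}+\Big(\frac{8a(1-\theta)(1-t)}{\pi}\Big)^{1/2}\Big\}.
\]
For $d=2$, $\tau=0$ and any $\beta\ge1$, the definition gives $h^\beta C^H(a)\sim\beta^{-1}\sqrt{2a/(\pi T)}\,\log T$. The corresponding error for level sets, when $\beta\geq 2$, is $(\beta\,\mathsf m(g))^{-1}\sqrt{\lambda/(\pi T)}\,\log T$.

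\section{Appendix A}

This appendix proves the upper bounds. All estimates are uniform in the drift.

\subsection{Deviation inequalities}
The first lemma uses a supersolution of the multiplicative Poisson equation (compare Kontoyiannis and Meyn, 2003).

\begin{lemma}\label{mgf}
Let a Markov chain $(\mathbf Y_i)$ have kernel $P$ and invariant law $\pi$, and let $P^N$ have Dobrushin coefficient at most $1/2$. Put $\|F\|_*=\sup\sum_{i<N}P^i|F|$, and let $\sigma^2(F)$ be the asymptotic variance. There are absolute constants $c,C_0$ such that, if $\pi F=0$ and $\|F\|_*\le c$, then for every initial law
\[
\E\exp\sum_{i<n}F(\mathbf Y_i)\le3\exp\big(n\sigma^2(F)/2+C_0n\|F\|_*^2\,\pi|F|\big).
\]
\end{lemma}

\begin{proof}
Write $\epsilon=\|F\|_*$ and $\nu=\pi|F|$, so that $|F|\le\epsilon$ and $N\nu\le\epsilon$. The operator $G=\sum_{i\ge0}(P^i-\pi)$ satisfies $\|Gf\|_\infty\le4\|f\|_*$, and $\sigma^2=2\pi(FGF)-\pi F^2\le8\epsilon\nu$. Let $\gamma=\sigma^2/2+C_0\epsilon^2\nu$, with $C_0\epsilon\le1$. With absolute implied constants,
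\[
Q:=1-e^{\gamma-F}=F-\gamma-F^2/2+O(\epsilon^2(|F|+\nu)),\qquad \|Q-F\|_*=O(\epsilon^2).
\]
By contraction, $\varphi=1+G(Q\varphi)$ has a solution $\varphi=1+GF+O(\epsilon^2)$, with values in $[\frac12,\frac32]$. Moreover $\pi(Q\varphi)=\sigma^2/2-\gamma+O(\epsilon^2\nu)\le0$ if $C_0$ is large. Thus $P\varphi=\varphi-Q\varphi+\pi(Q\varphi)\le e^{\gamma-F}\varphi$. Iterating gives the claim.
\end{proof}

We apply this to $\mathbf Y_i=(Y_i,Y_{i+1})$, with $N=\lceil C/\Delta\rceil+2$. The notations $\pi_nf$, $\pi f$ and $F_{x,O,r}$ extend to functions of pairs, with both arguments rescaled and the same factor $r^{-d}$. Call $f$ \emph{tame} if $|f(y,y')|\le f_0(y)$, where $f_0\le Ch^{-d}$ and $\int_Sf_0\le C$. Put
\[
Z(f)=h^{-\beta}(\pi_nf-\pi f),\qquad V_n(f)=\theta_nh^d\sigma^2(f).
\]

\begin{lemma}\label{max}
Let $\eps>0$ and let $n$ be large.

(a) If $f$ is tame, then $V_n(f)\le C$ and $\prob(|Z(f)|>z)\le h^{z-C}$ for all $z>0$.

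(b) Let $f_{x,O}$ be a sum of at most two terms $F_{x,O,r}$, with fixed compactly supported Lipschitz functions $F$ and bandwidths $r\in[h,1]$. Then the tail bound in (a) holds for $\sup_{x,O}|Z(f_{x,O})|$.

(c) Suppose also that a set $S'$ is covered by $\ell^Ch^{-E}$ balls whose radius is the smallest bandwidth, where $0\le E\le d$. With probability at least $1-h^c$,
\[
|Z(f_{x,O})|\le\sqrt{2E\,V_n(f_{x,O})}+\eps\qquad\text{for all }x\in S'\text{ and all }O.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{heat}(a), a tame $f$ satisfies
\begin{equation}\label{star}
\|f\|_*\le Ch^{-d}+C\sum_{i=1}^N\min\{h^{-d},(i\Delta\wedge1)^{-d/2}\}\le Ch^{-d}/\theta_n .
\end{equation}
So $V_n(f)\le C$. For bounded $t$, the function $F=t\ell(f-\pi f)/(nh^\beta)$ has $\|F\|_*\le Ch^\beta$ and $n\pi|F|\le C\ell h^{-\beta}$. Lemma \ref{mgf} gives
\[
\E e^{t\ell Z(f)}\le4e^{t^2\ell V_n(f)/2}.
\]
Taking $t=\pm1$ proves (a). Taking $z=\sqrt{2EV_n(f)}+\eps/2$ and $t=\pm z/(V_n(f)+c')$, with $c'$ small, gives
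\begin{equation}\label{sharp}
\prob(|Z(f)|>z)\le h^{E+c}.
\end{equation}

Let $r$ be the smallest bandwidth. If $|x-x'|\le\iota r$ and $|O-O'|\le\iota\le1$, then $(f_{x,O}-f_{x',O'})/\iota$ is tame. For $\iota=h^{d+\beta}$ the values of $Z$ therefore differ by at most $C$. A union bound over a net of size $h^{-C}$ proves (b).

For (c), apply \eqref{sharp} on a net with $\iota=1/\ell$, which has size $\ell^Ch^{-E}$. The functions $\ell(f_{x,O}-f_{x',O'})$, with $(x',O')$ a neighbouring net point, are tame. By the argument for (b), $Z$ is bounded on all of them with probability at least $1-h$. So passing to the net changes both $Z$ and the seminorm $V_n^{1/2}$ by $O(1/\ell)$.
\end{proof}

In the critical case, for a continuous compactly supported function $F$ of one or two points, define
\[
V^U(F)=\theta\Big(\mathbf EF_{(0)}^2+2\sum_{i\ge1}\mathbf EF_{(0)}F_{(i)}\Big).
\]
Here $F_{(i)}$ is $F$ evaluated at the positions at times $i\tau$ and $(i+1)\tau$ of Brownian motion reflected in $U$, and $\mathbf E$ starts that process from Lebesgue measure.

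\begin{lemma}\label{var}
Consider a blow-up at scale $h$ with $g(x)\to a$. Let $F\in C_c^\infty(U)$ or, in the critical case, let $F$ be as above.

(a) If $d\ge3$ or $\tau=\infty$, then $V_n(F_{x,O,h})\to aV^U(F)$.

(b) Let $d=2$, $\tau<\infty$ and $\int F=1$. Then $V_n(F_{x,O,h})\to a\theta\|F\|^2+a(1-\theta)c_*$, where $c_*=4/\pi$ if $d_S(x)\le h\ell$ and $c_*=2/\pi$ if $d_S(x)\ge c$. If $r=h^\gamma\in[ch\ell,1]$ and $r\le d_S(x)\le Cr$, then
\begin{align*}
V_n(F_{x,O,h}-\tfrac12k_{x,r})&=a\theta\|F\|^2+a(1-\theta)(2-\gamma)/\pi+o(1),\\
V_n(\tfrac12k_{x,r})&=a(1-\theta)\gamma/\pi+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $\varrho(t)$ be the stationary autocovariance of a one-point function $f$ with smallest bandwidth $r'$. Then
\[
V_n(f)=\theta_nh^d\Big(\varrho(0)+2\sum_{i\ge1}\varrho(i\Delta)\Big),\qquad |\varrho(t)|\le C\min(r'^{-d},\bar t^{-d/2})e^{-ct}.
\]
If $\tau=\infty$, the sum contributes $O(1/\tau_n)$. If $d\ge3$ and $\tau<\infty$, Proposition \ref{heat}(b) gives $h^d\varrho(h^2t)\to a\langle F,P_t^UF\rangle$ locally uniformly in $t>0$, and dominated convergence applies. For $\tau=0$ the sum is a Riemann sum. The same argument treats functions of pairs, whose covariance at lag $i\ge2$ obeys the bound for $\varrho((i-1)\Delta)$. This proves (a).

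In (b), the contribution of the sum is $2(1-\theta_n)\ell^{-1}\sum_i\Delta\varrho(i\Delta)$, and $\Delta\le Ch^2\ell$. The times below $h^2\ell^3$, above $1/\ell$, or in $[r^2/\ell,r^2\ell]$ contribute $O(\log\ell/\ell)$. At the other times, apply Proposition \ref{heat}(b) at scale $\sqrt t$. For points within $o(\sqrt t)$ of $x$, it gives $p_t\sim1/(2\pi t)$ if $\sqrt t\ll d_S(x)$, and $p_t\sim1/(\pi t)$ if $\sqrt t\gg d_S(x)$. This proves the first assertion.

For $F_{x,O,h}-\frac12k_{x,r}$ it gives $\varrho(t)\sim a/(2\pi t)$ below $r^2/\ell$, where the terms involving $k$ are $O(r^{-2})$. Above $r^2\ell$ it gives $\varrho(t)\sim a/(4\pi t)$. For $\frac12k_{x,r}$ only the latter range contributes, with the same asymptotics. Summing completes the proof.
\end{proof}

\subsection{Duality}
For a one-point function $F$ let $\Lambda_F(v)=\int_UFv$. In the critical case, for a two-point function, let
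\[
\Lambda_F(v)=\iint_{U^2}F(u,u')\{v(u)p_\tau^U(u,u')+\dot p_\tau^U[v](u,u')\}\,du\,du' .
\]

We need two facts about $J^U$ in the critical case. On $\R^d$, the ratio $\dot p_\tau[v]/p_\tau$ is the mean of $\frac12\int_0^\tau\langle\nabla v(B_s),u'-B_s\rangle(\tau-s)^{-1}ds$ under the Brownian bridge from $u$ to $u'$. Computing it for plane waves and using Plancherel's identity shows that $\theta J^{\R^d}$ has, at frequency $\xi$, the Fourier multiplier
\[
\frac14\E\Big|\int_0^1(i\sqrt s\,\mathcal N+st)\,e^{it\sqrt s\,\mathcal N-st(1-t)/2}dt\Big|^2\le C\min(1,s),\qquad s=\tau|\xi|^2,
\]
where $\mathcal N$ is standard normal. Next, if $v^e$ is the even extension of $v|_H$, then $p^H_\tau$ and $\dot p^H_\tau[v]$ are the sums of $p^{\R^d}_\tau$ and $\dot p^{\R^d}_\tau[v^e]$, respectively, over $u'$ and $\bar u'$. By Cauchy--Schwarz, $J^H(v,0)\le\frac12J^{\R^d}(v^e,0)$. Consequently, if $v$ is Lipschitz with compact support and $v=v_1+v_2$ on $U$, with $v_1\in L^2(U)$ and $v_2\in H^1(U)$, then
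\begin{equation}\label{Jbound}
J^U(v,0)\le C(\|v_1\|^2+\|\nabla v_2\|^2).
\end{equation}
In every regime, convexity now gives $J^H(v^s,w)\le\frac12J^{\R^d}(v,w)$ for the symmetrization $v^s$ of $v$. Hence
\begin{equation}\label{half}
C^{\R^d}(2a)\le C^H(a).
\end{equation}

\begin{lemma}\label{dual}
Let $[v]_\beta\le L$. Suppose that $\Lambda_F(v)^2\le2(d-1)aV^U(F)$ for all $F\in C_c^\infty(U)$ and, in the critical case, for all $F\in C_c^\infty(U^2)$. Then $|v|\le C^U(a)$ on $\overline U$.
\end{lemma}

\begin{proof}
Put $e=2(d-1)a$. Fix a smooth nonincreasing $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Let $\zeta_R(u)=\zeta(R^{-1}\log\langle u\rangle)$, where $\langle u\rangle=(1+|u|^2)^{1/2}$. We first check that
\begin{equation}\label{cut}
[\zeta_Rv]_\beta\le L+O(1/R).
\end{equation}
We have $|D^jv|\le C\langle u\rangle^{\beta-j}$ for $j\le m$. For $|u'|\le|u|$ we also have $|\zeta_R(u)-\zeta_R(u')|\le CR^{-1}(|u-u'|/\langle u'\rangle)^\alpha$. So $\zeta_RD^mv$ has $\alpha$-H\"older constant at most $L+C/R$. The other terms of Leibniz's formula have gradients bounded by $CR^{-1}\langle u\rangle^{\alpha-1}$, hence H\"older constants $O(1/R)$. This gives \eqref{cut}.

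It now suffices to find $w$, with $w=0$ if $d\ge3$, such that $\limsup_RJ^U(\zeta_R(v-w),w)\le e$. Indeed, mollifying and multiplying by $\pm(1-o(1))$ then produces admissible pairs.

If $d=2$ or $\tau=\infty$, Hilbert space duality gives $w$ with $J^U(v-w,w)\le e$, which is enough.

For $d\ge3$, let $\dot H^1\subset L^{2d/(d-2)}(U)$ be the completion of $C_c^\infty(\R^d)|_U$ under $\|\nabla\cdot\|$, and let $\|\cdot\|_{-1}$ be the dual norm. Then $2\int_0^\infty\langle F,P_t^UF\rangle dt=4\|F\|_{-1}^2$. Also $\zeta_Rf\to f$ in $\dot H^1$ for $f\in\dot H^1$, since $\nabla\zeta_R\to0$ in $L^d$. If $\tau=0$, duality gives $v\in\dot H^1$ with $\|\nabla v\|^2\le4e$, and we are done.

In the critical case, $V^U(F)\le C(\|F\|^2+\|F\|_{-1}^2)$ for one-point $F$, because $\langle F,P_t^UF\rangle$ decreases in $t$. By the Hahn--Banach theorem, $v\in L^2+\dot H^1$ on $U$. By \eqref{Jbound}, $\dot p_\tau^U[\zeta_Rv]/p_\tau^U$ is Cauchy in $L^2(p_\tau^U\,du\,du')$. Its limit is its pointwise limit $\mathsf s=\dot p_\tau^U[v]/p_\tau^U$, which has conditional mean zero given $u$.

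Functions $F\in C_c^\infty(U^2)$ with conditional mean zero are dense among such elements. To centre an approximant, subtract its conditional mean times $\varphi(u')/P_\tau^U\varphi(u)$, where $\varphi\in C_c^\infty(U)$, $0\le\varphi\le1$, and $P_\tau^U\varphi\ge\frac12$ for the relevant $u$. For these $F$ we have $V^U(F)=\theta\mathbf EF^2$ and $\Lambda_F(v)=\mathbf E[F\mathsf s]$. So $\mathbf E\mathsf s^2\le\theta e$, that is, $\lim_RJ^U(\zeta_Rv,0)\le e$.
\end{proof}

\noindent\textit{Proof of Lemma \ref{kernel}.}
Let $e=2(d-1)a$, and let $c^*$ be the infimum of $b(K)+\sqrt{eV^U(K)}$ over kernels on $U$. We have $b(K)=\sup(-\int Kv)$ over the functions with $[v]_\beta\le L$ and vanishing Taylor polynomial of degree $m$ at $0$. This set is convex and compact for locally uniform convergence. By the minimax theorem of Fan (1953), it contains $v_0$ with $\sqrt{eV^U(K)}-\int Kv_0\ge c^*$ for all kernels $K$.

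The finitely many moment constraints are linearly independent on $C_c^\infty(U)$. So they have a Lagrange multiplier, a polynomial $P$ of degree at most $m$. With $v=v_0+P$,
\[
\sqrt{eV^U(K)}-\int Kv\ge c^*-v(0)\qquad\text{for all }K\in C_c^\infty(U).
\]
Taking $K=0$ gives $v(0)\ge c^*$. By homogeneity the left side is nonnegative, so Lemma \ref{dual} gives $v(0)\le C^U(a)$.\qed

\subsection{The estimators}
\noindent\textit{Proof of Theorem \ref{main}(iv).}
By Lemma \ref{max}(b), outside an event of probability $h^z/2$,
\[
\pi_nk_{x,O,h\ell}=g(x)\int_{O^{-1}(S-x)/(h\ell)}k+o(1)
\]
uniformly in $x$ and $O$. Blow-ups at scale $h\ell$ give the following facts on $S$.
\begin{itemize}
\item $\hat a-g\to0$ uniformly.
\item Points with $d_S(x)\ge h\ell$ are inner, and inner points have $d_S(x)\ge ch\ell$.
\item If $d_S(x)=o(h\ell)$, the last column of $\hat O(x)$ differs by $o(1)$ from the normal at the nearest boundary point.
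\end{itemize}
Hence a blow-up at scale $h$ has $U=\R^d$ at inner points, and has $U\supset H$ at the other points in the frame $\hat O(x)$. For large $n$, all the windows in \eqref{ghat} therefore lie in $S$. The bias is then at most $h^\beta b(K)$, since $b(K^s)\le b(K)$. Lemma \ref{max}(b) bounds the stochastic term.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}(iii).}
On the event just described, $g(x)\le a\le g(x)+3\eps$, so finitely many kernels are used. By Lemma \ref{kernel} and the continuity of $C^H$, it suffices to show for each of them that, with probability tending to one, the stochastic term satisfies
\begin{equation}\label{goal}
|Z|\le\sqrt{2(d-1)g(x)V^H(K)}+3\eps\qquad\text{for all }x\in S .
\end{equation}

The points that are not inner lie in $\{d_S\le h\ell\}$, so Lemma \ref{max}(c) applies with $E=d-1$. For these points $V_n\le g(x)V^H(K)+o(1)$ by Lemma \ref{var}. When $d\ge3$ and $\tau=0$ we use here that $\|K\|_{-1}$ decreases as $U$ grows. This gives \eqref{goal}.

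At inner points, if $d\ge3$ or $\tau=\infty$, use $E=d\le2(d-1)$ and $V^{\R^d}(K^s)=V^H(K)/2$.

There remain the inner points when $d=2$ and $\tau<\infty$. Split them into $O(\ell)$ layers, according to the largest dyadic $r=h^\gamma\le d_S(x)\wedge1$. Write $K^s_{x,h}=f_1+f_2$ with $f_2=\frac12k_{x,r}$. A layer is covered by $Ch^{\gamma-2}$ balls of radius $h$, and by $Ch^{-\gamma}$ balls of radius $r$. So, with probability $1-O(\ell h^c)$, on all layers,
\[
|Z(K^s_{x,h})|\le\sqrt{2(2-\gamma)V_n(f_1)}+\sqrt{2\gamma V_n(f_2)}+2\eps\le2\sqrt{V_n(f_1)+V_n(f_2)}+2\eps .
\]
By Lemma \ref{var}(b), $V_n(f_1)+V_n(f_2)=g(x)V^H(K)/2+o(1)$. This proves \eqref{goal}.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{main}(ii).}
Only the critical case is left. Choose $F^1,F^2,\dots$ in $C_c^\infty(\R^d)\cup C_c^\infty(\R^{2d})$, dense for uniform convergence with supports in a common compact set. Let $E(x)=d-1$ if $d_S(x)\le h\ell$, and $E(x)=d$ otherwise. Take $\tilde g$ and $A$ from (iv) with $z=1$. Let $\mathcal C_j$ be the set of densities $g'$ of drifts in $\Sigma^\nabla$ such that $\sup_S|g'-\tilde g|\le2Ah^\beta$ and
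\[
|Z(F^i_{x,h})|\le\sqrt{2E(x)V_n(F^i_{x,h})}+1/j\qquad(x\in S,\ i\le j),
\]
where the centring and $V_n$ are computed under $g'$. Let $\hat g(x)$ be the midpoint of the range of $g'(x)$ over $\mathcal C_j$, with $\hat g=\tilde g$ if $\mathcal C_j$ is empty. By Lemma \ref{max}(c), the true density satisfies the constraints, with room to spare, with probability tending to one. For measurability one may thus restrict $g'$ to a countable subclass that is dense for the finitely many continuous functions of $x$ involved.

It suffices to show that for some $j$ and all large $n$, any $g_1,g_2\in\mathcal C_j$ satisfy
\[
|g_2(x)-g_1(x)|\le(2+\eps)h^\beta C^H(g_1(x))\qquad\text{on }S.
\]
Otherwise there are counterexamples with $j,n\to\infty$. Pass to a blow-up at the offending points $x$, at scale $h$, with $g_1(x)\to a$ and $E(x)=E$ constant. The functions
\[
v_n(u)=(g_2-g_1)(x+hu)/(2h^\beta)
\]
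have $[v_n]_\beta\le L$ and are bounded on the rescaled domain. So their gradients are bounded there too. Along a subsequence, $v_n\to v$ locally uniformly, with $[v]_\beta\le L$ and $|v(0)|>C^H(a)$.

The two drifts differ at $x+hu$ by $h^{\beta-1}(\nabla v_n(u)/g_2(x+hu)+O(h))$. A stationary pair has density $g(y)p_\Delta(y,y')$. Proposition \ref{heat}(b,c) therefore shows that the difference of the two means of $F^i_{x,h}$, divided by $2h^\beta$, tends to $\Lambda_{F^i}(v)$. The constraints and Lemma \ref{var} give $\Lambda_F(v)^2\le2EaV^U(F)$ for every $F^i$, and by density for every test function.

If $U$ is a half-space, then $E=d-1$, and Lemma \ref{dual} gives $|v(0)|\le C^H(a)$. If $U=\R^d$, it gives $|v(0)|\le C^{\R^d}(2a)\le C^H(a)$ by \eqref{half}. Both are contradictions.\qed

\medskip
\noindent\textit{Proof of the upper bounds in Theorem \ref{level}.}
The set $S'=\{|g-\lambda|\le2h\}$ stays away from $\partial S$ and is covered by $Ch^{1-d}$ balls of radius $h$. Outside the critical case take $K=K_\lambda^{\R^d}$ and
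\[
\hat G=\{x\in\R^d:\check a(x)>\lambda/2,\ \pi_nK_{x,h}>\lambda\}.
\]
As in the proof of (iv), with probability tending to one the first condition forces $x\in S$ and $d_S(x)\ge ch\ell$, and it holds wherever $g\ge\lambda-2h$. Where it holds, the error of $\pi_nK_{x,h}$ is $O(h^\beta)=o(h)$. On $S'$, Lemmas \ref{kernel}, \ref{max}(c) and \ref{var} bound the error by $t=h^\beta(C^{\R^d}(\lambda)+3\eps)$.

In the critical case use the midpoint estimator, now with $E(x)=d-1$ where $|\tilde g(x)-\lambda|\le h$, and put $\hat G=\{\hat g>\lambda\}$. These points lie in $S'$, and their blow-ups have $U=\R^d$ and $a=\lambda$. The preceding proof bounds the error there by $t$. Elsewhere the error is $o(h)$ and $|g-\lambda|\ge h/2$.

In both cases $\{g>\lambda+t\}\subset\hat G\subset\{g\ge\lambda-t\}$. The gradient of $g$ is uniformly Lipschitz. So gradient lines of length $(1+o(1))t/\mathsf m(g)$ join each point of $\{|g-\lambda|\le t\}$ to $\{g=\lambda\}$. They also join each point of $\{g=\lambda\}$ to both $\{g>\lambda+t\}$ and $\{g<\lambda-t\}$. This bounds both Hausdorff distances.\qed

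\section{Appendix B}

\noindent\textit{Proof of Proposition \ref{heat}.}
Let $p^0$ be the transition density without drift, which is symmetric. We use the known bounds
\[
p_t^0(x,y)+\sqrt t\,|\nabla_xp_t^0(x,y)|\le C\Gamma_t(x-y),\qquad t\le1,
\]
for bounded $C^2$ domains (Davies, 1989, Theorem 3.2.9; Wang and Yan, 2010, Theorem 1.1). Without drift, $P^0_{t-s}f(X_s)$ is a martingale with differential $\langle\nabla P^0_{t-s}f(X_s),dB_s\rangle$. Girsanov's theorem then gives
\begin{equation}\label{duh}
p_t'(x,y)-p_t(x,y)=\int_0^t\!\!\int_Sp_s'(x,z)\langle(\mu'-\mu)(z),\nabla_zp_{t-s}(z,y)\rangle\,dz\,ds
\end{equation}
when $\mu=0$. On iterating, the $j$th term is at most $C^{j+1}(j!)^{-1/2}t^{j/2}\Gamma_t$, and its $x$-gradient is at most $t^{-1/2}$ times this. So, for any bounded drift,
\begin{equation}\label{close}
|p_t-p_t^0|+\sqrt t\,|\nabla_x(p_t-p_t^0)|\le C\sqrt t\,\Gamma_t,\qquad t\le1 .
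\end{equation}
The resolvent identity for these series gives \eqref{duh} for all $\mu$.

By \eqref{close}, it suffices to prove (b) without drift. Drive the rescaled processes by one Brownian motion. If $U$ is a half-space, then on bounded sets the rescaled boundaries and normals converge uniformly to those of $U$. The normal coordinate thus solves the one-dimensional Skorokhod problem up to an error $o(1)$. So the local times and the paths converge to those of the process reflected in $U$. For $U=\R^d$ convergence is immediate.

The rescaled densities are equicontinuous, by the gradient bound and symmetry, and (b) follows. Their gradients converge inside $U$ by interior regularity for the heat equation, and \eqref{close} extends this to bounded drifts. Hence, after rescaling, $p_s'\nabla p_{t-s}$ converges in $L^1(dz\,ds)$ by dominated convergence. Now (c) follows from \eqref{duh}.

Part (b) and compactness give $p_t(x,y)\ge ct^{-d/2}$ for small $t$ and $|x-y|\le\sqrt t$. Chaining along paths in $S$ gives the Gaussian lower bound for $t\le1$. In particular $c\le p_1\le C$. Doeblin's theorem yields the bounds on $g$ and $p_t-g$, and on $p_t$ for $t\geq1$. The exit estimate follows from the Gaussian upper bound and the strong Markov property.

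In the reversible case the spectral theorem gives $|\partial_t^2p_t|\le Ct^{-2-d/2}$ for $t\le1$. Interpolating on $[t/2,t]$ between this and $p_t\le C\Gamma_t$ bounds $\partial_tp_t$. For $t\ge1$, both derivative bounds follow by differentiating the first factor in $p_t(x,y)-g(y)=\int p_{1/2}(x,z)(p_{t-1/2}(z,y)-g(y))\,dz$.\qed

\section{Appendix C}

This appendix proves the lower bounds. We place bumps with random signs along a hypersurface and show that erasing a randomly chosen bump cannot be detected. The sign of an erased bump cannot be estimated.

\subsection{The hypotheses}
For Theorem \ref{main} let $g_0=1/|S|$, $\mathcal S=\partial S$, $x_0\in\mathcal S$ and $U=H$. For Theorem \ref{level} take $g_0,x_0$ from \textbf{H}, with $\mathcal S=\{g_0=\lambda\}$ and $U=\R^d$. Put $a=g_0(x_0)$. Fix $\eta\in(0,\frac14)$, a pair $(v,w)$ and $u_0\in U$ such that
\[
[v]_\beta<L,\qquad J^U(v,w)\le2(d-1)a(1-2\eta),\qquad b_0:=v(u_0)+(1-2\eta)w>0 .
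\]
The supremum of these numbers $b_0$ is at least $C^U(a)$. We may take $u_0=0$ if $U=\R^d$, and $v=0$ if $d=2$ and $\tau=0$. Note that $w\ne0$ forces $d=2$ and $\tau<\infty$.

Let $\delta=h^{1-\eta}$ and $R=h^\eta$, and fix an integer $N_0$. In $\mathcal S\cap B(x_0,1/\ell)$ choose $N_0$ groups of sites $x_j$, each with $h^{-(d-1)(1-\eta)+o(1)}$ elements. Distinct sites are at least $10\delta$ apart, and distinct groups at least $10R$ apart. Let $O_j$ be orthogonal, with last column $\mathbf n(x_j)$ in the boundary case. With $\zeta$ as in Lemma \ref{dual}, define for $\delta\le r\le R$
\[
\psi_r(y)=\frac1\ell\int_r^R\zeta\Big(\frac{|y|}s\Big)\frac{ds}s,\qquad
\phi_j(y)=h^\beta v\Big(\frac{O_j^{-1}(y-x_j)}h\Big)+h^\beta w\,\psi_\delta(y-x_j).
\]
We call the two terms of $\phi_j$ its fine and coarse parts. We have $\psi_\delta=1-2\eta$ on $B(0,\delta)$ and $|\nabla\psi_r(y)|\le(\ell|y|)^{-1}\mathbb I_{\{r\le|y|\le2R\}}$. For a vector $\omega$ with entries in $\{-1,0,1\}$, let $g_\omega$ be the probability density on $S$ proportional to
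\[
g_0\exp\Big(a^{-1}\sum_j\omega_j\phi_j\Big).
\]

We check that the drifts $\frac12\nabla\log g_\omega$ lie in the class for large $n$. Let $A_1$ and $A_2$ be the signed sums of the fine and coarse parts. In the plane, a ball of radius $s\ge\delta$ contains $O(s/\delta)$ sites. Also $|D^i\psi_\delta(y)|\le C\ell^{-1}(|y|\vee\delta)^{-i}$ for $i\ge1$. So $|A_2|\le Ch^\beta R/\delta$ and $|D^iA_2|\le Ch^\beta\delta^{-i}$. By interpolation, $g_1=g_0e^{A_2/a}$ satisfies $[g_1-g_0]_\beta=O((h/\delta)^\beta)$.

The $i$th derivatives of $g_1(e^{A_1/a}-1)-A_1$ are $o(h^{\beta-i})$, so its seminorm also tends to zero. The normalizing constant tends to one. It remains to consider $g_0+A_1$. For two points at distance at least $h\ell$, the H\"older quotient of $D^mA_1$ is $o(1)$. For closer points at most one fine part is involved. If one is, the quotient of $D^mg_0$ is $o(1)$, because either $\alpha<1$ or $D^\beta g_0(x_0)=0$. Hence
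\[
[g_\omega]_\beta\le\max([g_0]_\beta,[v]_\beta)+o(1)<L .
\]
The drift changes by $o(1)$ if $\beta>1$, and is at most $L|S|/2+o(1)$ if $\beta=1$. Finally $g_\omega\to g_0$ uniformly. For $\beta\ge2$ the convergence holds in $C^1$ and $\sup_S|g_\omega-g_0|=o(h)$, so the conditions defining $\Sigma_\lambda$ persist.

\subsection{One-step estimates}
Let $p',p''$ be the step-$\Delta$ transition densities of two uniformly bounded gradient drifts. Suppose that their difference $\mathsf b$ satisfies $|\mathsf b|\le Ch^{\beta-1}$ and $\int|\mathsf b|^2\le Ch^{2\beta+d-2}$, as it will for all pairs below. Put $\kappa=\bar\Delta/h^2$, and let $\|\cdot\|_{k,y}$ be the norm of $L^k(p'(y,z)dz)$. Write
\[
\chi(p'',p')(y)=\|p''/p'-1\|_{2,y},\qquad \tot f=n\int_Sfg_0 .
\]

For $\Delta\le1$, $p''/p'$ is the conditional mean of the Girsanov density $\mathcal E_\Delta$ given the endpoint. All positive and negative moments of $\mathcal E_\Delta$ are bounded. The variable $Q=\int_0^\Delta|\mathsf b(X_s)|^2ds$ satisfies
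\[
\sup_y\E_yQ\le Ch^{2\beta-2}\int_0^\Delta\min(1,h^ds^{-d/2})\,ds\le C\epsilon_n^2,\qquad \epsilon_n^2:=h^{2\beta}\log(1+\kappa).
\]
By the Markov property, $\E_yQ^k$ is at most $k!(C\epsilon_n^2)^k$ times the probability of reaching the support of $\mathsf b$. The Burkholder--Davis--Gundy and H\"older inequalities give
\begin{equation}\label{mom}
\|p''/p'-1\|_{k,y}\le C_k\epsilon_n\,e^{-c_k\operatorname{dist}(y,\operatorname{supp}\mathsf b)^2/\bar\Delta},\qquad\|p'/p''\|_{k,y}\le C_k .
\end{equation}
The first bound also holds for the $L^k$ norm of $\sup_{s\le\Delta}|\mathcal E_s-1|$. By \eqref{h},
\begin{equation}\label{epsn}
\epsilon_n^2\le C\min\{h,\ \ell^2/(nh^d)\}\le Cn^{-c}.
\end{equation}

Call a quantity \emph{negligible} if it is $O(n^{-k})$ for every $k$. By \eqref{mom} and \eqref{epsn}, all these ratios are $1+o(1)$ outside events whose contribution to any fixed moment is negligible. In particular, It\^o's isometry gives, for $\Delta\le1$,
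\begin{equation}\label{gir}
\chi^2(p'',p')(y)\le(1+o(1))\E_yQ+\text{negligible}.
\end{equation}
If $\Delta\le h^{2-\eta}$, then $\delta^2/\Delta\ge\Delta^{-\eta/2}\ge n^c$. So \eqref{mom} yields \emph{locality}: in this case $\|p''/p'-1\|_{k,y}$ is negligible whenever $\mathsf b=0$ on $B(y,\delta/4)$.

\begin{lemma}\label{long}
Let $\kappa\to\infty$. Suppose that the stationary densities of $p'$ and $p''$ are $g'$ and a multiple of $g''=g'e^\phi$, where $\pm a\phi$ is the fine part of one bump. Then
\[
\frac{p''}{p'}(y,z)=e^{\phi(z)}+\mathsf e(y,z),\qquad\iint\mathsf e^2p'\le Ch^{2\beta+d}\kappa^{-c}.
\]
Moreover, \eqref{mom} holds for this pair also when $\Delta>1$.
\end{lemma}

\begin{proof}
The kernels $q_t'(y,z)=p_t'(y,z)/g'(z)$ and $q_t''(y,z)=p_t''(y,z)/g''(z)$ are symmetric. Put $f_s=q_s''(y,\cdot)$, $\tilde f_s=q'_{\Delta-s}(\cdot,z)$ and $\nu=g''-g'$. The weak forms of the two Neumann equations give
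\begin{align*}
\frac d{ds}\int f\tilde fg''&=\int\big(f\,\partial_s\tilde f-\tfrac12\langle\nabla f,\nabla\tilde f\rangle\big)\nu,\\
\frac d{ds}\int f\tilde fg'&=-\int\big(\tilde f\,\partial_sf+\tfrac12\langle\nabla f,\nabla\tilde f\rangle\big)\nu .
\end{align*}
The first integral on the left tends to $q_\Delta'(y,z)$ as $s\to0$, and the second to $q_\Delta''(y,z)$ as $s\to\Delta$. They differ by $\int f\tilde f\nu$. Integrate the first identity over $(0,\Delta/2)$ and the second over $(\Delta/2,\Delta)$. Proposition \ref{heat}(a) gives
\[
|\mathsf e|\,p'=g''(z)\,|q_\Delta''-q_\Delta'|\le C\Gamma_\Delta(y-z)(\Phi(y)+\Phi(z)),
\]
where
\[
\Phi(y)=\bar\Delta^{-1/2}\int|\nu(x)|\,|x-y|^{1-d}e^{-c|x-y|^2/\bar\Delta}dx .
\]
We have $\Phi\le Ch^\beta\kappa^{-1/2}$ and $\int\Phi\le Ch^{\beta+d}$.

Let $\mathcal D=\{|y-z|^2\le c_1\bar\Delta\log\kappa\}$. For small $c_1$, the Gaussian lower bound gives $|\mathsf e|\le Ch^\beta\kappa^{-1/4}$ on $\mathcal D$. So $\iint_{\mathcal D}\mathsf e^2p'\le Ch^{2\beta+d}\kappa^{-1/4}$. If $\Delta>1$, then $\mathcal D=S^2$ for large $n$, and both assertions follow. Otherwise, using \eqref{mom} for the second bound,
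\[
\iint_{\mathcal D^c}|\mathsf e|p'\le Ch^{\beta+d}\kappa^{-c},\qquad
\iint|\mathsf e|^kp'\le C_kh^{k\beta+d}\kappa^{d/2}(\log\kappa)^{k/2}.
\]
H\"older interpolation with $k$ large finishes the proof.
\end{proof}

Fix $\omega$ and a group $\mathcal J$ on which $\omega$ has no zero. Let $p$ be the step-$\Delta$ transition density for $g_\omega$. For $j\in\mathcal J$, let $p_j$ be the one obtained by removing $\omega_j\phi_j$ from the sum. If $w\ne0$, let $p_{j,r}$ be the one obtained by removing only $\omega_jh^\beta w\psi_r(\cdot-x_j)$. Say that $k\ne j$ is \emph{far} from $j$ if $w=0$ or $|x_k-x_j|\ge10R$.

\begin{lemma}\label{info}
Uniformly in $\omega$, $j$, $k$ and $r$,
\begin{align}
\tot{\chi^2(p,p_j)}&\le2(d-1)(1-2\eta)\ell+o(\ell),\label{E1}\\
\tot{\chi^2(p,p_{j,r})}&\le2\log(R/r)+o(\ell),\label{E2}\\
\tot{\chi(p_j,p_{j,r})\,\chi(p'',p_{j,r})}&=O(\sqrt\ell),\label{E3}\\
\tot{\,|\textstyle\int(p_j-p)(p_k-p)/p\;dz|\,}&=o(1).\label{E4}
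\end{align}
In \eqref{E3}, $p''$ is $p$, or $p_k$ with $|x_k-x_j|\ge10r$. In \eqref{E4}, $k$ is far from $j$.
\end{lemma}

\begin{proof}
All stationary densities involved are $g_0+o(1)$. Suppose first that two hypotheses differ by one fine part. Then $\tot{\chi^2}\le(J^U(v,0)/a+o(1))\ell$. For $d\ge3$ and $\tau=0$ this is \eqref{gir}, integrated against the stationary law. In the critical case it follows from Proposition \ref{heat}(b,c), with uniform integrability supplied by \eqref{mom} for $k=4$. In the other cases with $v\neq0$ we have $\kappa\to\infty$ and $\theta>0$, and it follows from Lemma \ref{long}.

Now let $w\ne0$, so that locality holds. If two hypotheses differ by $h^\beta w\psi_r(\cdot-x_j)$, then \eqref{gir} gives
\[
\tot{\chi^2}\le(1+o(1))\frac{Th^{2\beta}w^2}{4a\ell^2}\,\frac4{c_U}\log\frac{2R}r+o(1)=\frac{J^U(0,w)}a\log\frac Rr+o(\ell).
\]
Here $4/c_U$ is the limiting angle that $S$ occupies around $x_j$. This proves \eqref{E2}. By locality, only the fine part of $\phi_j$ matters for $y\in B(x_j,\delta/2)$, and only the coarse part elsewhere. Adding the two bounds proves \eqref{E1}.

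In \eqref{E3}, the first factor is negligible outside $B(x_j,3r)$ and has $\tot{\chi^2}=O(\ell)$ by the same argument. The drifts in the second factor differ by at most $Ch^\beta/(\ell r)$ on $B(x_j,4r)$. By \eqref{gir}, its square therefore contributes $O(Th^{2\beta}/\ell^2)=O(1)$ on $B(x_j,3r)$. Cauchy--Schwarz gives \eqref{E3}.

If $\Delta\le h^{2-\eta}$, then \eqref{E4} follows from locality. Otherwise $w=0$, $\theta_n\to1$ and $\kappa\ge h^{-\eta}$. The leading terms of $p_j/p-1$ and $p_k/p-1$ in Lemma \ref{long} have disjoint supports, so the left side of \eqref{E4} is $O(\ell\kappa^{-c})$.
\end{proof}

\subsection{Erasing a bump}
We may assume that all hypotheses have the same initial law, since replacing $g_\omega$ by $g_0$ as the initial density costs $o(1)$ in total variation. Let $\prob$, $\prob_j$ and $\prob_{j,r}$ be the laws of the sample under $p$, $p_j$ and $p_{j,r}$.

\begin{lemma}\label{erase}
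$\big\|\,|\mathcal J|^{-1}\sum_{j\in\mathcal J}\prob_j-\prob\,\big\|_{TV}\to0$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
Put $\mathcal L_j=d\prob_j/d\prob$, $\mathcal L_{j,r}=d\prob_{j,r}/d\prob$ and $W=|\mathcal J|^{-1}\sum_k\mathcal L_k$. Fix $j$ and work under $\prob_j$. We use only the boundedly many scales $r=\delta h^{-i\eta/2}\le R$, $i=0,1,\dots$.

For each function $f$ in Lemma \ref{info}, $nf/\ell^2$ is tame, by that lemma, \eqref{mom} and \eqref{epsn}. There are at most $h^{-C}$ such functions. By Lemma \ref{max}(a), on an event $\mathcal G$ of probability tending to one, all of them satisfy
\[
\sum_{i<n}f(Y_i)\le(1+o(1))\tot f+O(\ell^2h^\beta).
\]

Let $p'$ be $p_j$ or $p_{j,r}$, and expand $\log(p'/p)$ in powers of $p/p'-1$. Up to negligible terms, its conditional mean under $p_j$ is at most
\[
(\tfrac12+o(1))\chi^2(p,p')+\chi(p,p')\chi(p_j,p'),
\]
and its conditional second moment is at most $2\chi^2(p,p')$. The martingale part of the log-likelihood thus has predictable variation $O(\ell)$ on $\mathcal G$, and is $O_{\prob}(\sqrt\ell)$. Therefore
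\begin{equation}\label{lln}
\log\mathcal L_j\le(d-1)(1-2\eta)\ell+o_\prob(\ell),\qquad\log\mathcal L_{j,r}\le\log(R/r)+o_\prob(\ell).
\end{equation}
In particular $\mathcal L_j/|\mathcal J|\to0$ in probability.

Next, for $p'=p$ or $p'=p_{j,r}$ we have the identity
\[
\int\frac{p_k}{p'}\,p_j\,dz=1+f(y),\qquad f(y)=\int\frac{(p_j-p')(p_k-p')}{p'}\,dz .
\]
So $\prod_i(p_k/p')(Y_i,Y_{i+1})\,e^{-f(Y_i)}$ is a supermartingale. By \eqref{E4} and \eqref{E3},
\begin{align*}
\E_j[\mathbb I_{\mathcal G}\mathcal L_k]&\le1+o(1)&&\text{if $k$ is far from $j$},\\
\E_j[\mathbb I_{\mathcal G}\mathcal L_k/\mathcal L_{j,r}]&\le e^{C\sqrt\ell}&&\text{if $w\neq0$ and }|x_k-x_j|\ge10r .
\end{align*}

If $w\ne0$, each $k\ne j$ that is not far lies in a shell $10r\le|x_k-x_j|<10rh^{-\eta/2}$. This shell has $O(rh^{-\eta/2}/\delta)$ sites. By \eqref{lln} and Markov's inequality, it contributes to $W$ at most
\[
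\frac1{|\mathcal J|}\cdot\frac{rh^{-\eta/2}}\delta\cdot\frac Rr\,e^{o_\prob(\ell)}=h^{\eta/2}e^{o_\prob(\ell)},
\]
which tends to zero in probability.

So there are events $\mathcal G_j$ with $\prob_j(\mathcal G_j)\to1$ and $\E_j[W\mathbb I_{\mathcal G_j}]\le1+o(1)$, uniformly in $j$. Since $W^{-1/2}\ge(3-W)/2$, we get $\E_jW^{-1/2}\ge1-o(1)$. The Hellinger affinity $\E\sqrt W=|\mathcal J|^{-1}\sum_j\E_jW^{-1/2}$ thus tends to one.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}(i).}
Given an estimator and a vector $\omega$ of signs, let $\mathcal A_\omega$ be the event that $|\hat g-g_\omega|\le(1-\eps)b_0h^\beta$ at all the points $y_j=x_j+hO_ju_0$. These points lie in $S$ for large $n$.

Suppose that $\omega$ and $\omega'$ differ at $j$, and in at most one site of each group. Their normalizing constants have ratio $1+o(h^\beta)$, so
\[
|g_\omega(y_j)-g_{\omega'}(y_j)|=(2b_0+o(1))h^\beta .
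\]
Hence $\mathcal A_\omega$ and $\mathcal A_{\omega'}$ are disjoint.

Let $\mathbf j$ consist of one site from each group, and let $\omega^{\mathbf j}$ be $\omega$ with these entries set to zero. Applying Lemma \ref{erase} to the $N_0$ groups in turn gives
\[
\operatorname*{average}_\omega\ \prob_\omega(\mathcal A_\omega)\le\operatorname*{average}_{\omega,\,\mathbf j}\ \prob_{\omega^{\mathbf j}}(\mathcal A_\omega)+o(1)\le2^{-N_0}+o(1).
\]
The last step holds because, for fixed $\mathbf j$, the $2^{N_0}$ vectors $\omega$ with the same $\omega^{\mathbf j}$ have disjoint events. The bound is uniform over estimators, and $N_0$ is arbitrary.

Comparison with part (iv) shows that the numbers $b_0$ are bounded. So $C^H$ is finite, and by \eqref{half} so is $C^{\R^d}$. Since $g_\omega(y_j)\to a$, choosing $b_0$ close to $C^H(a)$ proves (i).\qed

\medskip
\noindent\textit{Proof of the lower bound in Theorem \ref{level}.}
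Let $\mathcal A_\omega$ be the event that the Hausdorff error under $g_\omega$ is at most $(1-\eps)b_0h^\beta/\mathsf m(g_0)$. Take $\omega,\omega'$ as above, with $\omega_j=1=-\omega_j'$. Since $g_\omega-g_0=o(h)$, there is $y$ with $g_\omega(y)=\lambda$ and $|y-x_j|=o(h)$. At this point $g_{\omega'}(y)=\lambda-(2b_0+o(1))h^\beta$.

By convergence in $C^1$, the distance from $y$ to $\{g_{\omega'}\ge\lambda\}$ is at least $(2b_0+o(1))h^\beta/\mathsf m(g_0)$. So $\mathcal A_\omega$ and $\mathcal A_{\omega'}$ are disjoint, both for sets and for their boundaries. Since $\mathsf m(g_\omega)\to\mathsf m(g_0)$, the preceding argument completes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{a1} Amorino, C. and Gloter, A. (2021). Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic H\"older classes. arXiv:2110.02774.
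\bibitem{a2} Amorino, C. and Gloter, A. (2022a). Estimation of the invariant density for discretely observed diffusion processes: impact of the sampling and of the asynchronicity. arXiv:2203.01055.
\bibitem{a3} Amorino, C. and Gloter, A. (2022b). Malliavin calculus for the optimal estimation of the invariant density of discretely observed diffusions in intermediate regime. arXiv:2208.03253.
\bibitem{b1} Berestycki, N. (2017). An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22.
\bibitem{b2} Berry, T. and Sauer, T. (2017). Density estimation on manifolds with boundary. \emph{Comput. Statist. Data Anal.} 107.
\bibitem{b3} Bertin, K. (2004). Asymptotically exact minimax estimation in sup-norm for anisotropic H\"older classes. \emph{Bernoulli} 10.
\bibitem{b4} Bertin, K. and Klutchnikoff, N. (2026). A minimax theory for pointwise density estimation on geometrically complex domains. arXiv:2611.38359.
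\bibitem{b5} Bolthausen, E., Deuschel, J.-D. and Giacomin, G. (2001). Entropic repulsion and the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} 29.
\bibitem{c1} Cholaquidis, A., Fraiman, R., Mordecki, E. and Papalardo, C. (2016). Level sets and drift estimation for reflected Brownian motion with drift. arXiv:1611.09588.
\bibitem{c2} Cholaquidis, A., Fraiman, R. and Moreno, L. (2020). Level set and density estimation on manifolds. arXiv:2003.05814.
\bibitem{c3} Christensen, S., Holk Thomsen, A. and Trottner, L. (2023). Data-driven rules for multidimensional reflection problems. arXiv:2311.06639.
\bibitem{d1} Dalalyan, A. and Rei\ss, M. (2007). Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137.
\bibitem{d2} Davies, E. B. (1989). \emph{Heat Kernels and Spectral Theory}. Cambridge University Press.
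\bibitem{d3} Donoho, D. L. (1994). Asymptotic minimax risk for sup-norm loss: solution via optimal recovery. \emph{Probab. Theory Related Fields} 99.
\bibitem{f1} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39.
\bibitem{g1} Ga\"iffas, S. (2005). Sharp estimation in sup norm with random design. arXiv:math/0509634.
\bibitem{k1} Kontoyiannis, I. and Meyn, S. P. (2003). Spectral theory and limit theorems for geometrically ergodic Markov processes. \emph{Ann. Appl. Probab.} 13.
\bibitem{k2} Korostelev, A. P. (1993). An asymptotically minimax regression estimator in the uniform norm up to exact constant. \emph{Theory Probab. Appl.} 38.
\bibitem{k3} Korostelev, A. and Nussbaum, M. (1999). The asymptotic minimax constant for sup-norm loss in nonparametric density estimation. \emph{Bernoulli} 5.
\bibitem{l1} Lepski, O. V. and Tsybakov, A. B. (2000). Asymptotically exact nonparametric hypothesis testing in sup-norm and at a fixed point. \emph{Probab. Theory Related Fields} 117.
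\bibitem{s1} Saisho, Y. (1987). Stochastic differential equations for multi-dimensional domain with reflecting boundary. \emph{Probab. Theory Related Fields} 74.
\bibitem{s2} Singh, A., Scott, C. and Nowak, R. (2009). Adaptive Hausdorff estimation of density level sets. \emph{Ann. Statist.} 37.
\bibitem{s3} Strauch, C. (2018). Adaptive invariant density estimation for ergodic diffusions over anisotropic classes. \emph{Ann. Statist.} 46.
\bibitem{t1} Tsybakov, A. B. (1997). On nonparametric estimation of density level sets. \emph{Ann. Statist.} 25.
\bibitem{w1} Wang, F.-Y. and Yan, L. (2010). Gradient estimate on the Neumann semigroup and applications. arXiv:1009.1965.
\end{thebibliography}

\end{document}
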